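\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\dd}{\mathbf d}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathcal U}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Mn}{\mathbf M}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Isomonodromic differential equations and\\ the cohomology of the field of parameters}
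\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the differential fields of parameters over which every linear differential system that is isomonodromic in each parameter separately is isomonodromic. They are the fields over which the second de Rham cohomology of every finite-dimensional differential module vanishes. This is strictly weaker than the sufficient condition of Gorchinskiy and Ovchinnikov. For systems with a parameterized Picard--Vessiot extension, we obtain a still weaker necessary and sufficient condition. For completely reducible systems with rational or algebraic coefficients, we show that no condition is needed. We also strengthen the related theorems on conjugacy of linear differential algebraic groups to constants, and construct a Fuchsian system over $\C(t_1,t_2,x)$ that is isomonodromic in each parameter but not in both together.
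\end{abstract}

\section{Introduction}

Consider a linear differential system $\partial_xy=Ay$ whose coefficients lie in a field $K$ of functions of $x$ and of parameters $t_1,\ldots,t_d$. Let $k\subset K$ be the field of functions of the parameters alone. The system is called isomonodromic if it is part of an integrable system over $K$ in all the variables. This requires $d$ matrices satisfying linear differential equations, one for each pair $(\partial_x,\partial_{t_i})$, and non-linear ones, one for each pair $(\partial_{t_i},\partial_{t_j})$. We call the system separately isomonodromic if the linear equations have a solution. In this paper, we find exactly when the second property implies the first.

Gorchinskiy and Ovchinnikov proved the implication when $k$ is filtered-linearly closed \cite[Theorem~6.3]{GO}. In coordinates, this means that, for every $i<d$, all integrable linear systems over $k$ in $\partial_{t_1},\ldots,\partial_{t_i}$ have fundamental matrices over $k$. They also showed that the implication fails for $k=\Q(t_1,t_2)$ and a suitable $K$ \cite[Example~6.7]{GO}. So some hypothesis is needed, and, as far as we know, theirs has remained the weakest one available for general systems.

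Our main result, Theorem~\ref{thm:main}, says that the implication holds for all systems over all $K$ \emph{if and only if}
$$
H^2(k,M)=0\quad\text{for every finite-dimensional differential module $M$ over $k$}.
$$
We call such fields $2$-acyclic. Filtered-linearly closed fields are $2$-acyclic, but the converse is far from true. For instance, $\Q(t_1,\ldots,t_d)$ has a $2$-acyclic extension in which no non-trivial ordinary differential equation over $\Q(t_1,\ldots,t_d)$ acquires a new solution (Example~\ref{ex:small}).

For systems that have a parameterized Picard--Vessiot (PPV) extension, the exact condition is weaker: $H^2(k,-)$ should preserve injections of finite-dimensional modules (Theorem~\ref{thm:ppv}). This condition is sufficient for all systems with rational or algebraic coefficients. It holds whenever $k$ is linearly closed for the full set of derivations. If such a system is completely reducible, then the implication holds over \emph{every} $k$ (Theorems~\ref{thm:semisimple} and~\ref{thm:explicit}). In particular, this covers irreducible systems of any rank over $\C(t_1,\ldots,t_d,x)$, with no extension of the field. Complete reducibility cannot be omitted even for Fuchsian systems (Example~\ref{ex:fuchs}). By comparison, the counterexample in \cite{GO} is defined over a field of infinite transcendence degree.

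Over a differentially closed field of parameters, a system is isomonodromic if and only if its parameterized differential Galois group is conjugate to constants \cite[Proposition~3.9]{CS}. This was extended to filtered-linearly closed fields in \cite[Theorem~6.6]{GO}. We show that the criterion is valid precisely over $2$-acyclic fields (Theorem~\ref{thm:galois}). We also remove the filtered-linearly closed hypothesis from the theorem on simultaneous conjugation of a linear differential algebraic group to constants, \cite[Theorem~4.4]{GO} (Theorem~\ref{thm:conj}).

We take from \cite{GO} the idea of recording the problem in a CDG-structure \cite{Pos} on an endomorphism algebra. The argument there is an induction on the number of derivations. Ours follows the structure of the algebra. We reduce the curvature of the semisimple quotient to a maximal \'etale subalgebra, and then pass through the radical step by step, as is usual in deformation theory \cite{GM}. That one abelian step has an obstruction in $H^2$ is classical; see \cite{Cor} for a recent use of such classes for relative foliations. For the converse statements, we show that every class in $H^2(k,M)$ is the obstruction of some differential system. We also show that a class that dies in a larger finite-dimensional module is the obstruction of a system with a PPV extension.

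Several earlier results concern special systems. Jimbo, Miwa, and Ueno \cite{JMU} proved analytically the integrability of the deformation equations of generic rational systems. Dreyfus \cite[Proposition~4.4]{Dre} treated rank two systems with Galois group dense in $\mathrm{SL}_2$, and simple groups are studied in \cite{BCD}. Closest to our completely reducible case are the papers of Cousin \cite{Cou} and Cousin and Heu \cite{CH} on logarithmic connections on curves. They extend a semisimple monodromy representation with finite braid or mapping class group orbit to a family of curves, allowing a change of the base. A difference analogue of \cite{GO} is in \cite{Ov}. A different property of $k$, the triviality of all torsors under linear differential algebraic groups, is characterized in \cite{MO}.

Section~\ref{sec:prelim} fixes notation and compares the conditions on $k$. Section~\ref{sec:curved} contains the main technical statement, Proposition~\ref{prop:flat}, which is applied to groups in Section~\ref{sec:groups}. The systems needed for the converse statements are constructed in Section~\ref{sec:realize}. The theorems on isomonodromicity and the examples are in Section~\ref{sec:iso}.

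\section{Notation and preliminaries}\label{sec:prelim}

We work in the generality of \cite{GGO,GO}. All fields have characteristic zero. A differential field $(k,D_k)$ consists of a field $k$, a finite-dimensional $k$-vector space $D_k$ with a Lie bracket, and a $k$-linear map of Lie rings $D_k\to\Der(k,k)$ such that $[\partial,f\partial']=\partial(f)\partial'+f[\partial,\partial']$. The main example is $D_k=\bigoplus_ik\partial_i$ for commuting derivations $\partial_i$. Unmarked tensor products are over $k$.

Let $\Omega^\bullet_k=\wedge^\bullet D_k^\vee$ be the de Rham complex, with differential $\dd$. A connection $\nabla$ on a vector space $V$ extends to $\Omega_k^\bullet\otimes V$, and $\nabla^2$ is its curvature. A \emph{$D_k$-module} is a vector space $M$ with a flat connection. We write $H^i(k,M)$ for the cohomology of $\Omega_k^\bullet\otimes M$.

The field $k$ is \emph{linearly $D_k$-closed} if every finite-dimensional $D_k$-module is spanned by horizontal vectors. It is \emph{filtered-linearly closed} if there is a complete flag $0=D_0\subset\ldots\subset D_d=D_k$ of subspaces closed under the bracket such that $k$ is linearly $D_i$-closed for all $i<d$.

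\begin{definition}
We call $(k,D_k)$ \emph{$2$-acyclic} if $H^2(k,M)=0$ for all finite-dimensional $D_k$-modules $M$. We call it \emph{hereditary} if $H^2(k,M)\to H^2(k,M')$ is injective for all inclusions $M\subset M'$ of finite-dimensional $D_k$-modules.
\end{definition}

Clearly, a $2$-acyclic field is hereditary.

\begin{lemma}\label{lem:compare}
\hspace{0cm}
\begin{enumerate}
\item If $k$ is linearly $D_k$-closed, then $H^1(k,M)=0$ for all finite-dimensional $M$, and $k$ is hereditary.
\item If $k$ is filtered-linearly closed, then $k$ is $2$-acyclic.
\end{enumerate}
\end{lemma}
\begin{proof}
A closed form $\beta\in\Omega^1_k\otimes M$ defines a $D_k$-module $ke\oplus M$ with $\nabla e=\beta$. Under the first hypothesis, it has a horizontal vector $ce+m$ with $c\ne0$. Then $\dd c=0$ and $\beta=-\nabla(m/c)$. Thus $H^1$ vanishes. The kernel of $H^2(k,M)\to H^2(k,M')$ is a quotient of $H^1(k,M'/M)$, so it vanishes too.

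For the second statement, we use induction along the flag. Let $\theta\in D_{i+1}^\vee$ span the annihilator of $D_i$. As $D_i$ is closed under the bracket, $\dd\theta=\alpha\wedge\theta$ for some $\alpha$. The kernel of the restriction of $M$-valued forms from $D_{i+1}$ to $D_i$ consists of the forms $\theta\wedge\eta$, and
$$
\nabla(\theta\wedge\eta)=-\theta\wedge(\nabla\eta+\alpha\wedge\eta).
$$
Up to shift and sign, this kernel is the de Rham complex of the $D_i$-module $M_\alpha=(M,\nabla+\alpha)$. We get an exact sequence
$$
H^1\big((k,D_i),M_\alpha\big)\longrightarrow H^2\big((k,D_{i+1}),M\big)\longrightarrow H^2\big((k,D_i),M\big).
$$
The left term vanishes by the first statement, and the right one by induction.
\end{proof}

A \emph{parameterized differential field} over $(k,D_k)$ is a differential field $(K,D_K)$ with $K\supset k$ and a $K$-linear surjection $D_K\to K\otimes D_k$, subject to two conditions. The dual embedding $\Omega^\bullet_k\to\Omega^\bullet_K$ commutes with $\dd$, and the kernel $D_{K/k}$ of the surjection satisfies $K^{D_{K/k}}=k$. We say that $K$ has \emph{one principal derivation} if $D_K=K\partial_x\oplus(K\otimes D_k)$, where $D_k$ acts on $K$ and commutes with $\partial_x$. In this case, $\omega_x$ denotes the closed $1$-form that is $1$ on $\partial_x$ and $0$ on $D_k$.

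By a \emph{system} over $K$ we mean a finite-dimensional $D_{K/k}$-module $N$ over $K$. It is \emph{isomonodromic} if its structure extends to that of a $D_K$-module. For $0\ne\partial\in D_k$, let $D_{K,\partial}\subset D_K$ be the preimage of $K\otimes\partial$; it is closed under the bracket. The system is \emph{$\partial$-isomonodromic} if its structure extends to that of a $D_{K,\partial}$-module. It is \emph{separately isomonodromic} if this holds for all $\partial$ in some basis of $D_k$.

A \emph{PPV extension} for $N$ is a $D_K$-field $L\supset K$ such that $L^{D_{K/k}}=k$, the space $L\otimes_KN$ is spanned by $D_{K/k}$-horizontal vectors, and their coordinates generate $L$ as a $D_K$-field over $K$. We will need less than this.

\begin{definition}
A system $N$ is \emph{almost neutral} if there is a $D_K$-field $L\supset K$ such that $L^{D_{K/k}}$ is a finite extension of $k$ and $L\otimes_KN$ is spanned by $D_{K/k}$-horizontal vectors.
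\end{definition}

\section{Curved algebras over differential fields}\label{sec:curved}

This section gives three conditions under which curvature can be removed. The result, Proposition~\ref{prop:flat}, replaces \cite[Lemma~3.9]{GO} and is used in Sections~\ref{sec:groups} and~\ref{sec:iso}. The following is a special case of the notion of a CDG-algebra \cite{Pos}.

\begin{definition}
A \emph{curved algebra} $(R,\nabla,h)$ consists of a finite-dimensional associative unital $k$-algebra $R$, a connection $\nabla$ on $R$, and a form $h\in\Omega^2_k\otimes R$ such that
$$
\nabla(ab)=\nabla(a)b+a\nabla(b),\qquad \nabla^2=[h,\cdot\,],\qquad \nabla h=0.
$$
A \emph{representation} of it is a finite-dimensional left $R$-module $V$ with a connection such that $\nabla(av)=\nabla(a)v+a\nabla v$ and $\nabla^2v=hv$.
\end{definition}

The \emph{twist} by $\eta\in\Omega^1_k\otimes R$ is the curved algebra
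$$
\big(R,\ \nabla+[\eta,\cdot\,],\ h+\nabla\eta+\eta^2\big).
$$
A representation is twisted by replacing its connection with $\nabla+\eta$. Twisting by $\eta$ and then by $\eta'$ is twisting by $\eta+\eta'$. We say that $R$ \emph{can be flattened} if some twist has $h=0$. Note that $\nabla$-stable two-sided ideals of $R$, and $\nabla$-stable submodules of $V$, remain stable after a twist.

\begin{example}\label{ex:squarezero}
Let $M$ be a finite-dimensional $D_k$-module and let $h\in\Omega^2_k\otimes M$ be closed. Denote by $R(M,h)$ the curved algebra $k\oplus M$ with $M\cdot M=0$, the direct sum connection, and the form $h$. Twisting by $\lambda+\mu$, where $\lambda\in\Omega^1_k$ and $\mu\in\Omega^1_k\otimes M$, replaces $h$ with $\dd\lambda+(h+\nabla\mu)$. Hence $R(M,h)$ can be flattened if and only if $[h]=0$ in $H^2(k,M)$.
\end{example}

We recall a classical fact.

\begin{lemma}\label{lem:radical}
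The Jacobson radical $J$ of a curved algebra is $\nabla$-stable.
\end{lemma}
\begin{proof}
Let $\tau(a)$ be the trace of left multiplication by $a$. The commutator of this operator with $\nabla_\partial$ is left multiplication by $\nabla_\partial a$, so $\tau(\nabla_\partial a)=\partial\tau(a)$. In characteristic zero, $J$ is the kernel of the bilinear form $\tau(ab)$. For $a\in J$ and $b\in R$, we get $\tau(\nabla_\partial(a)b)=\partial\tau(ab)-\tau(a\nabla_\partial b)=0$.
\end{proof}

\begin{lemma}\label{lem:semisimple}
A semisimple curved algebra $R$ can be flattened if $k$ is $2$-acyclic or if $R$ has a faithful representation.
\end{lemma}
\begin{proof}
Write $R$ as a product of matrix algebras over division algebras, and choose a maximal subfield in each division algebra. The diagonal matrices with entries in these subfields form a subalgebra $E$. It is a product of finite field extensions of $k$ and is its own centralizer in $R$. Each $\partial\in D_k$ extends uniquely to a derivation $\partial_E$ of $E$, and this makes $E$ a $D_k$-module.

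The map $\nabla_\partial|_E-\partial_E:E\to R$ is a $k$-linear derivation with values in an $E$-bimodule. Since $E$ is separable over $k$, it is inner \cite{Hoch}. Applying this to a basis of $D_k$ and twisting, we may assume that $\nabla_\partial|_E=\partial_E$ for all $\partial$. Then $[h,e]=\nabla^2e=0$ for $e\in E$, so $h$ is a closed form in $\Omega^2_k\otimes E$. As $E$ is commutative, $\eta^2=0$ for all $\eta\in\Omega^1_k\otimes E$. It therefore suffices to show that $[h]=0$ in $H^2(k,E)$.

This is clear if $k$ is $2$-acyclic. Suppose that $V$ is a faithful representation. Let $F=eE$ be one of the field factors of $E$, where $e$ is an idempotent. Then $\nabla e=0$, so $eV$ is an $F$-vector space of dimension $r>0$ with a connection that satisfies the Leibniz rule over $F$. Its curvature is the scalar form $eh$. If $\omega$ is the connection matrix in an $F$-basis, then $\dd\omega+\omega\wedge\omega=eh\cdot\mathrm{Id}$. Taking traces gives $eh=\dd(\tr\omega/r)$.
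\end{proof}

\begin{proposition}\label{prop:flat}
A curved algebra $R$ can be flattened in each of the following cases:
\begin{enumerate}
\item[(a)] $k$ is $2$-acyclic;
\item[(b)] $k$ is hereditary and $R$ has a faithful representation;
\item[(c)] $R$ is semisimple and has a faithful representation.
\end{enumerate}
\end{proposition}
\begin{proof}
Case (c) is contained in Lemma~\ref{lem:semisimple}. In case (a), put $I_i=J^i$. In case (b), let $V$ be a faithful representation and put
$$
V_j=J^jV,\qquad I_i=\{a\in R\mid aV_j\subset V_{j+i}\ \text{for all}\ j\geqslant0\}.
$$
By Lemma~\ref{lem:radical}, the submodules $V_j$ and the two-sided ideals $I_i$ are $\nabla$-stable. In both cases, $I_iI_j\subset I_{i+j}$ and $I_i=0$ for large $i$. Also $I_1=J$, since $I_1$ is a nilpotent ideal containing $J$. In case (b), this says that $\bigoplus_jV_j/V_{j+1}$ is a faithful representation of $R/J$.

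By Lemma~\ref{lem:semisimple}, $R/J$ can be flattened. Lifting the twist to $R$, we may assume that $h\in\Omega^2_k\otimes I_1$.

Suppose that $h\in\Omega^2_k\otimes I_i$ for some $i\geqslant1$. Then $M=I_i/I_{i+1}$ is a $D_k$-module, and $h$ defines a class in $H^2(k,M)$. If this class vanishes, there is $\eta\in\Omega^1_k\otimes I_i$ with $h+\nabla\eta\in\Omega_k^2\otimes I_{i+1}$. Since $\eta^2\in\Omega^2_k\otimes I_{2i}$, twisting by $\eta$ moves $h$ into $\Omega^2_k\otimes I_{i+1}$, and we finish by induction. In case (a), the class vanishes by hypothesis.

It remains to prove that it vanishes in case (b). Since $h$ has coefficients in $I_i$, the connections on
$$
G_j=V_j/V_{j+1}\quad\text{and}\quad W_j=V_{j+1}/V_{j+i+1}
$$
are flat. The action of $I_i$ on $V$ defines a morphism of finite-dimensional $D_k$-modules
$$
\iota:M\longrightarrow M':=\bigoplus\nolimits_j\Hom_k(G_j,W_j),
$$
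which is injective by the definition of $I_{i+1}$. Choose a $k$-linear section $s_j$ of the projection $V_j/V_{j+i+1}\to G_j$. The projection is horizontal, so $\beta_j=\nabla(s_j)$ lies in $\Omega^1_k\otimes\Hom_k(G_j,W_j)$. As $G_j$ is flat,
$$
\nabla\beta_j=\nabla^2(s_j)=h\circ s_j,
$$
and this is the $j$-th component of $\iota(h)$. So the class of $h$ dies in $H^2(k,M')$. Since $k$ is hereditary, it is zero in $H^2(k,M)$.
\end{proof}

\section{Linear differential algebraic groups and conjugation}\label{sec:groups}

Here we apply Proposition~\ref{prop:flat}(b) to a linear differential algebraic group $G\subset\GL(V)$ over $(k,D_k)$. Recall that $G$ is \emph{conjugate to a constant subgroup} if $V$ has a basis in which the entries of all elements of $G(S)$, for all $D_k$-algebras $S$, are killed by $D_k$. Conjugacy to a \emph{$\partial$-constant} subgroup is defined in the same way with one derivation $\partial$. The next statement was proved in \cite[Theorem~4.4]{GO} under the additional assumption that $k$ is filtered-linearly closed.

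\begin{theorem}\label{thm:conj}
Let $k$ be linearly $D_k$-closed and let $\partial_1,\ldots,\partial_d$ be a basis of $D_k$. Then $G$ is conjugate to a constant subgroup if and only if it is conjugate to a $\partial_i$-constant subgroup for every $i$.
\end{theorem}
\begin{proof}
Only the ``if'' part needs proof. Define $\nabla_{\partial_i}$ on $V$ by requiring it to kill a basis in which $G$ is $\partial_i$-constant. This gives a connection on $V$ whose extension to $S\otimes V$ commutes with $G(S)$ for all $S$. Hence $R=\End_G(V)$ is $\nabla$-stable and contains the coefficients of the curvature. So $R$ is a curved algebra with a faithful representation $V$.

By Lemma~\ref{lem:compare} and Proposition~\ref{prop:flat}(b), the connection $\nabla+\eta$ is flat for some $\eta\in\Omega^1_k\otimes R$. It still commutes with $G$, and it has a horizontal basis because $k$ is linearly $D_k$-closed. In that basis, $G$ is constant.
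\end{proof}

\section{Differential equations with prescribed curvature}\label{sec:realize}

We first attach a curved algebra to a separately isomonodromic system. We then realize the algebras $R(M,h)$ in this way. Propositions~\ref{prop:real1} and~\ref{prop:real2} give the necessity of the conditions in Theorems~\ref{thm:main} and~\ref{thm:ppv}.

\subsection{The curved algebra of a system}

Let $N$ be a system over $K$, and let $R(N)$ be the algebra of its endomorphisms as a $D_{K/k}$-module. It is finite-dimensional over $k$. Write $i_\delta$ for contraction with $\delta$. We call a $D_K$-connection on $N$ \emph{compatible} if it extends the $D_{K/k}$-structure and its curvature $h$ satisfies $i_\delta h=0$ for all $\delta\in D_{K/k}$. The first two parts of the next lemma are proved in \cite{GO} in the language of differential categories. We give a direct proof.

\begin{lemma}\label{lem:dict}
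\hspace{0cm}
\begin{enumerate}
\item The system $N$ is separately isomonodromic if and only if it has a compatible connection.
\item A compatible connection and its curvature make $R(N)$ a curved algebra. This algebra can be flattened if and only if $N$ is isomonodromic.
\item If $N$ is also almost neutral, then $R(N)$ has a faithful representation.
\end{enumerate}
\end{lemma}
\begin{proof}
Lift a basis $\partial_1,\ldots,\partial_d$ of $D_k$ to $\tilde\partial_1,\ldots,\tilde\partial_d\in D_K$. A connection extending the $D_{K/k}$-structure is given by independent choices of the operators $\nabla_{\tilde\partial_i}$. It is compatible if and only if $h(\delta,\tilde\partial_i)=0$ for all $\delta\in D_{K/k}$ and all $i$, that is, if and only if it is flat on each $D_{K,\partial_i}$. This proves the first part.

Let $Q$ be a $K$-vector space with a $D_K$-connection whose curvature is killed by $i_\delta$ for all $\delta\in D_{K/k}$. Call a $Q$-valued form $\eta$ \emph{basic} if $i_\delta\eta=0$ and $i_\delta\nabla\eta=0$ for all such $\delta$. By the assumption on the curvature, $\nabla$ preserves basic forms. The first condition says that $\eta=\sum\omega_\nu\otimes q_\nu$, where the $\omega_\nu$ form a basis of $\Omega^\bullet_k$. Then $i_\delta\nabla\eta=\sum\omega_\nu\otimes\nabla_\delta q_\nu$, because $\dd\omega_\nu\in\Omega^\bullet_k$. So the space of basic forms is $\Omega^\bullet_k\otimes Q^{D_{K/k}}$.

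Take $Q=\End_K(N)$. We see that $\nabla$ preserves $\Omega^\bullet_k\otimes R(N)$. This space contains $h$, by the Bianchi identity $\nabla h=0$. So $R(N)$ is a curved algebra. Another connection $\nabla+\eta$ on $N$ is compatible if and only if $i_\delta\eta=0$ and $i_\delta(h+\nabla\eta+\eta^2)=0$ for all $\delta$, that is, if and only if $\eta$ is basic. Every flat connection extending the $D_{K/k}$-structure is compatible, and the second part follows.

Finally, take $Q=L\otimes_KN$, with $L$ as in the definition of an almost neutral system. The space $V=Q^{D_{K/k}}$ is finite-dimensional over $L^{D_{K/k}}$, hence over $k$. It inherits a $D_k$-connection that makes it a representation of $R(N)$. It is faithful because $V$ spans $Q$ over $L$.
\end{proof}

We will use the following observation twice.

\begin{lemma}\label{lem:indet}
Let $F$ be the field of $\partial_x$-rational functions over $k$ in a set of $\partial_x$-indeterminates, where $\partial_xk=0$. Then $F^{\partial_x}=k$, and no non-zero $k$-linear combination of the indeterminates lies in $\partial_xF$.
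\end{lemma}
\begin{proof}
Let $f\in F\setminus k$, and let $w$ be a variable of maximal order on which $f$ depends. The partial derivative of $\partial_xf$ with respect to the variable $\partial_xw$ equals $\partial f/\partial w\ne0$. So $\partial_xf$ depends on a variable of positive order.
\end{proof}

\subsection{Arbitrary cohomology classes}\label{sec:P}

Let $M$ be a finite-dimensional $D_k$-module and let $h\in\Omega^2_k\otimes M$ be closed. We begin by adjoining a generic solution of the equation $\nabla a=h$.

Let $U$ be the enveloping algebra of $(k,D_k)$, so that $D_k$-modules are left $U$-modules. For commuting derivations, $U=k[\partial_1,\ldots,\partial_d]$. In general, $U$ is filtered by order, and its associated graded algebra is $\Sym D_k$ \cite[Theorem~3.1]{Rin}. The free $U$-module
$$
C_i=U\otimes(\Omega^i_k\otimes M)^\vee
$$
represents the functor $Q\mapsto\Omega^i_k\otimes M\otimes Q$ on $D_k$-modules. The de Rham differential of $M\otimes Q$ is therefore induced by maps $\kappa:C_{i+1}\to C_i$. They raise order by at most one, and their symbols form the Koszul complex $\Sym D_k\otimes\wedge^\bullet D_k\otimes M^\vee$. Hence $C_\bullet$ is exact in positive degrees. This is the resolution of \cite[\S4]{Rin}, with coefficients.

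View $h$ as a morphism $C_2\to k$ that vanishes on $\kappa C_3$, and put
$$
P=(k\oplus C_1)\big/\{(-h(c),\kappa c)\mid c\in C_2\}.
$$
Let $\pi:P\to C_0$ be induced by $(\lambda,c)\mapsto\kappa c$. Exactness at $C_2$ and at $C_1$ gives an exact sequence of $D_k$-modules
\begin{equation}\label{eq:P}
0\longrightarrow k\longrightarrow P\stackrel{\pi}\longrightarrow C_0.
\end{equation}
Let $a\in\Omega^1_k\otimes M\otimes P$ correspond to the natural map $C_1\to P$, and let $b\in M\otimes C_0$ correspond to the identity of $C_0$. By construction,
\begin{equation}\label{eq:ab}
\nabla a=h,\qquad\pi(a)=\nabla b.
\end{equation}
Write $b=\sum m_j\otimes b_j$ for a basis $(m_j)$ of $M$. The horizontal element $\mathrm{id}\in M\otimes M^\vee$ defines a map $C_0\to M^\vee$ that kills $\kappa C_1=\pi(P)$ and sends $(b_j)$ to the dual basis. So the $b_j$ are linearly independent modulo $\pi(P)$.

If a $D_k$-module $W$ contains $k$ as a submodule, with $1_W$ the image of $1$, put
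$$
k(W)=\Frac\big(\Sym W/(1_W-1)\big).
$$
This is a $D_k$-field that contains $W$. It is purely transcendental over $k$, on any lift of a basis of $W/k$.

\begin{proposition}\label{prop:real1}
For every finite-dimensional $D_k$-module $M$ and every closed $h\in\Omega^2_k\otimes M$, there are a parameterized differential field $K$ with one principal derivation and a system $N$ over $K$ with a compatible connection such that $\dim_KN=1+\dim_kM$ and $R(N)\cong R(M,h)$.
\end{proposition}
\begin{proof}
Consider the $D_k$-module $W=P\oplus C_0\oplus C_0\oplus\cdots$ and its endomorphism
$$
\partial_x(p,c_1,c_2,\ldots)=(0,\pi(p),c_1,c_2,\ldots).
$$
It extends to a $k$-linear derivation of $K=k(W)$ that commutes with $D_k$. Identify $C_0$ with its first copy in $W$. Choose elements $p_\alpha\in P$ that lift a basis of $P/k$. Complete the $\pi(p_\alpha)$ to a basis of $C_0$ by elements $c_\beta$ that include all the $b_j$. Then $1$ and the elements $\partial_x^rp_\alpha$, $\partial_x^rc_\beta$ with $r\geqslant0$ form a basis of $W$. So $K$ is the field of $\partial_x$-rational functions in the $p_\alpha$ and $c_\beta$. By Lemma~\ref{lem:indet}, $K^{\partial_x}=k$, and the $b_j$ are $k$-linearly independent modulo $\partial_xK$.

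Put $N=K\otimes(ke\oplus M)$. Define a $D_K$-connection on $N$ by extending the given one on $M$ and setting
$$
\nabla e=a+\omega_x\otimes b.
$$
Write $\nabla_k$ for differentiation along $D_k$ only. By \eqref{eq:ab},
$$
\nabla^2e=\nabla_ka+\omega_x\wedge(\partial_xa-\nabla_kb)=h,
$$
and $\nabla^2$ vanishes on $M$. So $\nabla$ is a compatible connection on the system given by $\partial_xe=b$ and $\partial_xM=0$.

We compute $R(N)$. A vector $ce+m$, with $c\in K$ and $m\in K\otimes M$, is killed by $\partial_x$ if and only if $c\in k$ and $cb+\partial_xm=0$. We may assume $M\ne0$, and then this means that $c=0$ and $m\in M$. Hence any $\varphi\in R(N)$ restricts to some $g\in\End_k(M)$. Write $\varphi(e)=ce+m$. The equation $\partial_x\varphi(e)=\varphi(b)$ says that $c\in k$ and $(g-c)b=\partial_xm$. By the independence of the $b_j$, we get $g=c$ and $m\in M$.

Thus $R(N)=k\oplus\{\varphi_m\mid m\in M\}$, where $\varphi_m(e)=m$ and $\varphi_m(M)=0$. The map $m\mapsto\varphi_m$ commutes with the connections and takes $h$ to the curvature.
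\end{proof}

\begin{remark}
If $[h]\ne0$, this system has no PPV extension. Indeed, in such an extension there is an $M$-valued solution $y$ of $\partial_xy=b$. Then $a-\nabla_ky$ is killed by $\partial_x$, so it is a primitive of $h$ in $\Omega^1_k\otimes M$. This applies to $M=k=\overline{\C(t_1,t_2)}$; see Example~\ref{ex:fuchs}. So Wibmer's existence theorem for one parameter and algebraically closed $k$ \cite{Wib} does not extend to two parameters.
\end{remark}

\subsection{Systems with a PPV extension}

The next construction uses a generic fundamental matrix. This is a standard device in inverse Galois problems; compare \cite[Example~6.7]{GO}, where the method is credited to M.~Singer.

\begin{proposition}\label{prop:real2}
Let $0\ne M\subset M'$ be finite-dimensional $D_k$-modules. Suppose that $h\in\Omega^2_k\otimes M$ equals $\nabla\beta$ for some $\beta\in\Omega^1_k\otimes M'$. Then there are a parameterized differential field $K$ with one principal derivation and a system $N$ over $K$, with a PPV extension and a compatible connection, such that $R(N)\cong R(M,h)$.
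\end{proposition}
\begin{proof}
Extend the connection of $M'$ to $V=ke\oplus M'$ by $\nabla e=\beta$. Identify $M$ with $\Hom_k(V/M',M)\subset\End_k(V)$. The curvature of $V$ is then $h$, and the subalgebra $R=k\oplus M$ of $\End_k(V)$ is $R(M,h)$. The connections on $V/M$ and $M'$ are flat. So
$$
T=\Hom_k(V/M,M')\subset\End_k(V)
$$
is a $D_k$-module, and it is closed under composition.

The centralizer of $T$ is $R$. Indeed, $\psi$ commutes with all the rank one operators in $T$ if and only if it acts by one and the same scalar $c$ on $M'$ and on the linear forms vanishing on $M$. This means that $\psi-c$ kills $M'$ and has image in $M$.

Let $\tau_1,\ldots,\tau_r$ be a basis of $T$. Let $L=k\langle y_1,\ldots,y_r\rangle$ be the field of differential rational functions with respect to $k\partial_x\oplus D_k$, where $\partial_x$ kills $k$ and commutes with $D_k$. The elements $\theta y_j$, with $\theta$ in a basis of $U$, are $\partial_x$-indeterminates generating $L$. So $L^{\partial_x}=k$ by Lemma~\ref{lem:indet}. Extend $\nabla$ to $L\otimes V$, with $\partial_xV=0$, and put
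$$
Y=1+\sum\nolimits_jy_j\tau_j\in\GL(L\otimes V),\qquad \nabla'=Y^{-1}\circ\nabla\circ Y=\nabla+Y^{-1}\nabla(Y).
$$
Let $K\subset L$ be the differential subfield generated over $k$ by the coefficients of $Y^{-1}\nabla(Y)$. Then $\nabla'$ is a connection on $N=K\otimes V$, and we regard $N$ as a system by means of $\nabla'_{\partial_x}$. The curvature of $\nabla'$ is $Y^{-1}hY=h$, so $\nabla'$ is compatible. The solutions of $N$ in $L$ form the space $Y^{-1}V$, so $L$ is a PPV extension for $N$.

Elements of $R$ commute with $Y$. Hence $R\subset R(N)$, and $\nabla'$ agrees with $\nabla$ on $R$. Conversely, let $\varphi\in R(N)$. Then $\psi=Y\varphi Y^{-1}$ is killed by $\partial_x$, so $\psi\in\End_k(V)$. It remains to show that $\psi$ centralizes $T$, for then $\varphi=\psi\in R$.

Choose a $D_k$-field $l\supset k$ such that $l\otimes T$ is spanned by horizontal elements, for instance by adjoining a generic fundamental matrix. Let $\tau$ be a horizontal element, and choose $q\in\Q^\times$ such that $g=1+q\tau$ is invertible. The substitution $Y\mapsto gY$ is an invertible affine change of the $y_j$, so it defines a differential automorphism of $l\langle y_1,\ldots,y_r\rangle$ over $l$. It fixes $Y^{-1}\nabla(Y)$, because $\nabla g=0$. So it fixes $K$, and hence it fixes $\varphi=Y^{-1}\psi Y$. Therefore $g^{-1}\psi g=\psi$, and $\psi$ commutes with $\tau$.
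\end{proof}

\section{Isomonodromic differential equations}\label{sec:iso}

We now combine Sections~\ref{sec:curved} and~\ref{sec:realize}. After the main theorems, we specialize to algebraic coefficients and treat Galois groups. The examples at the end show that the conditions on $k$ are distinct.

\subsection{Main results}

\begin{theorem}\label{thm:main}
For a differential field $(k,D_k)$, the following are equivalent:
\begin{enumerate}
\item[(i)] $k$ is $2$-acyclic;
\item[(ii)] every separately isomonodromic system, over any parameterized differential field over $(k,D_k)$, is isomonodromic;
\item[(iii)] statement (ii) holds for fields with one principal derivation.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma~\ref{lem:dict} and Proposition~\ref{prop:flat}(a) show that (i) implies (ii), and (iii) is a special case of (ii). Assume (iii), and let $h\in\Omega^2_k\otimes M$ be closed. The system of Proposition~\ref{prop:real1} is separately isomonodromic, hence isomonodromic. By Lemma~\ref{lem:dict}, $R(M,h)$ can be flattened. So $[h]=0$ by Example~\ref{ex:squarezero}.
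\end{proof}

By Lemma~\ref{lem:compare}, this contains \cite[Theorem~6.3]{GO}.

\begin{theorem}\label{thm:ppv}
For a differential field $(k,D_k)$, the following are equivalent:
\begin{enumerate}
\item[(i)] $k$ is hereditary;
\item[(ii)] every almost neutral separately isomonodromic system, over any parameterized differential field over $(k,D_k)$, is isomonodromic;
\item[(iii)] statement (ii) holds for systems with a PPV extension over fields with one principal derivation.
\end{enumerate}
These conditions hold if $k$ is linearly $D_k$-closed.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:dict} and Proposition~\ref{prop:flat}(b) show that (i) implies (ii), and (iii) is a special case of (ii). Assume (iii), and let $[h]$ be in the kernel of $H^2(k,M)\to H^2(k,M')$, where $M\ne0$. The system of Proposition~\ref{prop:real2} is then isomonodromic, so $[h]=0$ as before. The last assertion follows from Lemma~\ref{lem:compare}.
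\end{proof}

\begin{theorem}\label{thm:semisimple}
Let $(k,D_k)$ be arbitrary. Let $N$ be an almost neutral system whose endomorphism algebra is semisimple; the latter holds if $N$ is completely reducible. Then $N$ is isomonodromic if and only if it is separately isomonodromic.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:dict} and Proposition~\ref{prop:flat}(c).
\end{proof}

\subsection{Explicit form for algebraic coefficients}

Let $K$ be a finite extension of $k(x_1,\ldots,x_m)$ in which $k$ is algebraically closed. Extend the action of $D_k$ to $K$ so that it kills the $x_j$, and put $D_K=\bigoplus_jK\partial_{x_j}\oplus(K\otimes D_k)$. The following standard argument is enough for our purposes; see \cite[\S2.2]{GGO} for finer existence results.

\begin{lemma}\label{lem:algebraic}
Every system over such a field $K$ is almost neutral.
\end{lemma}
\begin{proof}
Write $K=k(x_1,\ldots,x_m)(z)$, and let $p$ be the monic minimal polynomial of $z$. Express the entries of the matrices of the system as polynomials in $z$. Choose $c\in\Q^m$ at which their coefficients and those of $p$ are regular and the discriminant of $p$ is non-zero. Let $l$ be the extension of $k$ generated by a root of $p|_{x=c}$. Hensel's lemma gives an embedding
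$$
K\subset L:=l((x_1-c_1))\cdots((x_m-c_m))
$$
under which the matrices have entries in $l[[x_1-c_1,\ldots,x_m-c_m]]$. An integrable system over this ring has a fundamental matrix over it. Let $D_k$ act on $L$ coefficientwise. The embedding commutes with all the derivations on $k(x_1,\ldots,x_m)$, hence on its algebraic extension $K$. Finally, $L^{D_{K/k}}=l$.
\end{proof}

For $m=1$, Theorems~\ref{thm:ppv} and~\ref{thm:semisimple} now give the following.

\begin{theorem}\label{thm:explicit}
Let $k$ be a field with commuting derivations $\partial_1,\ldots,\partial_d$, and let $K$ be $k(x)$ or a finite extension of it as above. Suppose that $A,B_1,\ldots,B_d\in\Mn_n(K)$ satisfy
$$
\partial_iA-\partial_xB_i=[B_i,A],\qquad 1\leqslant i\leqslant d.
$$
Assume that the system $\partial_xy=Ay$ is completely reducible over $K$, or that $k$ is hereditary. Then there are $A_1,\ldots,A_d\in\Mn_n(K)$ such that, for all $i$ and $j$,
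$$
\partial_iA-\partial_xA_i=[A_i,A],\qquad \partial_iA_j-\partial_jA_i=[A_i,A_j].
$$
\end{theorem}

We do not claim that the hereditary condition is necessary if only systems with algebraic coefficients are considered.

\subsection{Relation to parameterized differential Galois groups}

Let $K$ again be arbitrary. Let $\U$ be a $D_k$-closure of $k$ and put $K_\U=\Frac(\U\otimes K)$. For a system $N$ over $K$, let $G_N$ be the parameterized differential Galois group of $K_\U\otimes_KN$, acting on its space of solutions. By \cite[Theorems~6.3 and~6.6]{GO}, applied over $\U$, the group $G_N$ is conjugate to a constant subgroup if and only if $K_\U\otimes_KN$ is separately isomonodromic.

\begin{theorem}\label{thm:galois}
The field $k$ is $2$-acyclic if and only if, for all $K$ and $N$, isomonodromicity of $N$ is equivalent to conjugacy of $G_N$ to a constant subgroup.
\end{theorem}
\begin{proof}
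By Theorem~\ref{thm:main}, it is enough to see that separate isomonodromicity descends from $K_\U$ to $K$. We argue as in \cite[Lemma~3.11]{GO}. By the proof of Lemma~\ref{lem:dict}, the property can be tested on any basis, so we take a basis of $D_k$. For $\partial\in D_k$, being $\partial$-isomonodromic means that some matrix $B$ solves equations
$$
\delta(B)=\Lambda_\delta(B)+\Gamma_\delta,\qquad\delta\in D_{K/k},
$$
where the linear maps $\Lambda_\delta$ and the matrices $\Gamma_\delta$ are defined over $K$. Let $B$ be a solution over $K_\U$. The elements $f\in\U\otimes K$ such that $fB$ has entries in $\U\otimes K$ form a non-zero $D_{K/k}$-stable ideal. Since $K^{D_{K/k}}=k$, every such ideal is generated by its intersection with $\U$. So the ideal contains $1$. Applying a $k$-linear projection $\U\to k$ that sends $1$ to $1$ to the entries of $B$, we get a solution over $K$.
\end{proof}

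\subsection{Examples}

The first two examples are $2$-acyclic fields that are not linearly $\partial$-closed for any non-zero $\partial$. For $d\geqslant2$, such a field is not filtered-linearly closed for any flag. So Theorem~\ref{thm:main} applies to them and \cite[Theorem~6.3]{GO} does not.

\begin{example}
Let $F$ be linearly $\partial_1$-closed. Put $k=F(t)$, with $\partial_1t=0$ and $\partial_2=\partial/\partial t$. Then $H^2(k,M)=M/(\partial_1M+\partial_2M)$. Each element of $M$ lies in a finitely generated free $F[t,1/g]$-submodule $M_g$ stable under both derivations, for some $g\in F[t]$. The de Rham cohomology of a connection on a smooth affine curve is finite-dimensional \cite[II.6]{Del}. So $M_g/\partial_2M_g$ is a finite-dimensional $\partial_1$-module over $F$, and $\partial_1$ is surjective on it by Lemma~\ref{lem:compare}. Thus $k$ is $2$-acyclic.

Given $\partial=f_1\partial_1+f_2\partial_2$, choose $c\in\Q$ that is not a pole of $f_1$ or $f_2$. For $y\in k^\times$, the function $\partial y/y$ has at most a simple pole at $c$. So the equation $\partial y=(t-c)^{-2}y$ has no non-zero solution in $k$.
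\end{example}

\begin{example}\label{ex:small}
Let $D_k\ne0$. We construct a $2$-acyclic $D_k$-field $k'\supset k$ with the following property: for $f\in k'\setminus k$ and $0\ne\partial\in D_k$, the elements $f,\partial f,\partial^2f,\ldots$ are algebraically independent over $k$. For $k=\Q(t_1,\ldots,t_d)$, this field contains none of $\sqrt{t_1}$, $e^{t_1}$, $\log t_1$.

Take the modules of Section~\ref{sec:P} for all pairs $(M,h)$ up to isomorphism, and let $P$ now be their sum amalgamated over $k$. By \eqref{eq:P}, there is a morphism $\pi:P\to C$ with kernel $k$, where $C$ is a free $U$-module. Put $k^{(1)}=k(P)$. This is a proper purely transcendental extension of $k$, over which all the forms $h$ become exact.

Extend $\pi$ to a $k$-linear derivation $\rho:k^{(1)}\to k^{(1)}\otimes C$. It commutes with $D_k$, since this holds on $P$. Its kernel is $k$, since $\pi$ is injective on $P/k$. A non-zero $\partial\in D_k$ raises the order of a non-zero element of $k^{(1)}\otimes C$ by exactly one, as $\Sym D_k$ is a polynomial ring. So, for $f\notin k$, the elements $\rho(\partial^jf)=\partial^j\rho(f)$ are linearly independent over $k^{(1)}$. Hence the $\partial^jf$ are algebraically independent over $k$.

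Iterate the construction, and let $k'$ be the union of the fields $k^{(j)}$. It has the stated property, over $k$ and also over each $k^{(j)}$. It is $2$-acyclic because every pair $(M,h)$ over $k'$ is defined over some $k^{(j)}$.

Finally, a non-zero $\partial\in k'\otimes D_k$ is defined over some $k^{(j)}$, and then all $\partial$-constants of $k'$ lie in $k^{(j)}$. Let $w$ be one of the variables of the purely transcendental extension $k'/k^{(j)}$. A non-zero solution of $2w\,\partial y=\partial(w)\,y$ would satisfy $y^2=cw$ with $c\in k^{(j)}$, which is impossible. So $k'$ is not linearly $\partial$-closed.
\end{example}

Next, we show that the conditions in Theorems~\ref{thm:main} and~\ref{thm:ppv} differ.

\begin{example}
There is a linearly $\{\partial_1,\partial_2\}$-closed field that is not $2$-acyclic. For a field $F$ with two commuting derivations, view $U_F=F[\partial_1,\partial_2]$ as a left module over itself. It is free over $\Q[\partial_1,\partial_2]$. For the field $F=\Q\langle u\rangle$ of differential rational functions, there is a derivation $\rho:F\to U_F$ that commutes with the $\partial_i$ and sends $u$ to $1$.

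Suppose that $F$ has such a derivation $\rho$. Let $F'=F(Y)$, where $Y$ is a matrix of indeterminates and $\partial_iY=A_iY$ is an integrable system over $F$. Put $Z_i=Y^{-1}\rho(A_i)Y$, a matrix with entries in the $F'$-vector space $U_{F'}$. Then
$$
\partial_1Z_2-\partial_2Z_1=Y^{-1}\rho\big(\partial_1A_2-\partial_2A_1-[A_1,A_2]\big)Y=0.
$$
By freeness, $Z_i=\partial_iZ$ for some matrix $Z$. Setting $\rho(Y)=YZ$ extends $\rho$ to a derivation $F'\to U_{F'}$ that commutes with the $\partial_i$.

Transfinite iteration gives a linearly closed field $k\ni u$ with such a derivation. An equality $u=\partial_1f_2-\partial_2f_1$ in $k$ would give $1\in\partial_1U_k+\partial_2U_k$, which is false. So $H^2(k,k)\ne0$, while $k$ is hereditary by Lemma~\ref{lem:compare}.
\end{example}

The last example shows that Theorem~\ref{thm:explicit} fails if neither of its two assumptions holds. Its obstruction class is the one found in \cite[Example~4.7]{GO}. The Steinberg relation $\dlog f\wedge\dlog(1-f)=0$ lets us realize this class with rational coefficients.

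\begin{example}\label{ex:fuchs}
Let $k$ be $\C(t_1,t_2)$ or any algebraic extension of it, and let $K=k(x)$. With $E_{ij}$ the $4\times4$ matrix units, consider the Fuchsian system $N$ given by $\partial_xy=Ay$, where
$$
A=\frac{E_{12}}{x-t_1}+\frac{E_{13}}{x-1}+\frac{E_{24}+E_{34}}{x}+\frac{E_{34}}{x+t_2-1}.
$$
Put $u=x/t_1$ and $v=(1-x)/t_2$. Then $A$ is the coefficient of $\dd x$ in the closed form
$$
\omega=E_{12}\dlog\big(t_2(1-u)\big)+E_{24}\dlog u+E_{13}\dlog v+E_{34}\dlog\big(x(1-v)\big).
$$
By the Steinberg relations for $u$, $v$, and $x$, the curvature of $\dd-\omega$ is
$$
\omega\wedge\omega=\big(\dlog t_2\wedge\dlog u+\dlog v\wedge\dlog x\big)E_{14}=h\,E_{14},\qquad h=\frac{\dd t_1\wedge\dd t_2}{t_1t_2}.
$$
So the connection is compatible, and $N$ is separately isomonodromic.

Let $Z\in\Mn_4(K)$ satisfy $\partial_xZ=[A,Z]$. If $Z$ had a pole of order $r>0$ at a point of the projective line, then $-r$ would be an eigenvalue of the adjoint action of the residue of $A\,\dd x$ there. All the residues are nilpotent, so $Z\in\Mn_4(k)$. Then $Z$ commutes with $E_{12}$, $E_{13}$, $E_{24}$, and $E_{34}$, which gives $Z\in k\cdot\mathrm{Id}\oplus k\cdot E_{14}$. As $E_{14}$ commutes with $\omega$, we obtain $R(N)\cong R(k,h)$.

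The form $h$ is not exact. Otherwise, taking a normalized trace, we would have $1/(t_1t_2)=\partial_{t_1}f_2-\partial_{t_2}f_1$ with $f_1,f_2\in\C(t_1,t_2)$. But in $\C((t_2))((t_1))$, the right-hand side has zero coefficient at $t_1^{-1}t_2^{-1}$. By Lemma~\ref{lem:dict} and Example~\ref{ex:squarezero}, $N$ is not isomonodromic over $K$. It becomes isomonodromic once $\log t_1$ is adjoined to $k$.
\end{example}

\end{document}
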